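\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator\Ent{Ent}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Entropy Contraction from Continuous to Discrete Time:\\ The Exact Cost is an Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a reversible Markov kernel $P$, the modified log-Sobolev constant $\rho_0$ is the rate at which relative entropy decays in continuous time. Let $\delta(P^m)$ be the fraction of relative entropy that $m$ discrete steps are guaranteed to remove. Caputo, Chen, Gu and Polyanskiy showed that $\rho_0/\delta(P)$ is unbounded, even over factorizable kernels $P=KK^*$. We determine how large the gap can be, for every number of steps.

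For fixed $m$, the infimum of $\delta(P^m)$ over factorizable kernels with $\rho_0\ge r$ is asymptotic to $r/\log^{(m)}(1/r)$ as $r\to0$, where $\log^{(m)}$ is the $m$-fold iterated logarithm. We also find this infimum up to absolute constants, uniformly in $m$ and $r$. In particular, (a) a modified log-Sobolev inequality implies one-step entropy contraction, with a loss that does not depend on the state space; and (b) the discrete-time chain loses entropy at a rate of order $\rho_0$ after about $\log^*(1/\rho_0)$ steps, and in general no sooner. In terms of the smallest positive transition probability, the known bound $\rho_0/\delta(P)=O(\log(1/p_{\min}))$ improves to $(1+o(1))\log\log(1/p_{\min})$, with optimal leading constant.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A Markov kernel $P$ generates two processes: the chain with transition matrices $P^m$, and the semigroup $e^{t(P-I)}$. Algorithms run the first, but the second is often easier to analyze, since its entropy decay is governed by the \emph{modified log-Sobolev inequality (MLSI)}. Entropy decay for the first is governed by the \emph{strong data processing inequality (SDPI)}. It is natural to ask how much an MLSI says about the chain that is actually run.

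Del Moral, Ledoux and Miclo \cite{DLM03} stated that the two inequalities are equivalent up to absolute constants. Caputo, Chen, Gu and Polyanskiy \cite{CCGP24} showed that this is false. Adapting an example of M\"unch \cite{Mun23}, they gave a lazy three-state chain, with a large parameter $M$, whose MLSI constant has order $\log\log M/\log M$ and whose one-step contraction is $O(1/\log M)$. They also showed that $P^{m+1}$ can contract arbitrarily better than $P^m$.

These examples leave the size of the gap undetermined. The known bounds \cite{DSC96,STY23,SY25} allow a ratio of order $\log M$ where the example gives $\log\log M$. They do not exclude chains with MLSI constant of order one and arbitrarily weak one-step contraction. Nor do they say whether the gap disappears after a few steps, as it does for the three-state chain after two.

This paper answers these questions. We prove a reverse inequality between the two constants in which each additional step replaces the loss by its logarithm, and we construct chains showing that it is optimal. The proof applies the MLSI to a weighted average of $f,Pf,P^2f,\ldots$, with weights whose reciprocals grow like a tower of exponentials.

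\medskip
\textbf{Organization.} The rest of the introduction defines the constants and states the results; Table~\ref{tab:bounds} compares the one-step case with earlier bounds. Section~\ref{sec:loss} collects estimates on the entropy lost in one step. Section~\ref{sec:comparison} proves the reverse inequality and discusses related work. Section~\ref{sec:extremal} constructs the extremal chains.

\medskip
\textbf{Notation.} The state space $\cX$ is finite with at least two points, and $P$ is irreducible and reversible with respect to $\pi$. We write $\pi_{\min}=\min_x\pi(x)$, and $p_{\min}$ for the smallest positive entry of $P$. The norm of $L^2(\pi)$ is $\|\cdot\|$. A \emph{density} is a function $f\ge0$ with $\pi[f]=1$. Logarithms are natural, $x_+=\max\{x,0\}$ and $\log_+x=(\log x)_+$.

The pair $(\pi,P)$ is \emph{positive semidefinite (PSD)} if all eigenvalues of $P$ are non-negative. As in \cite{CCGP24}, it is \emph{factorizable} if $P=KK_\pi^*$ for a Markov kernel $K:\cX\to\cY$, where $K_\pi^*(y,x)=\pi(x)K(x,y)/(\pi K)(y)$. Lazy reversible pairs (those with $P(x,x)\ge\frac12$ for all $x$) and Glauber dynamics are factorizable, and factorizable pairs are PSD \cite[Section 2]{CCGP24}.

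\subsection{Contraction notions}\label{sec:intro:notions}

Let $\Ent_\pi(f)=\pi[f\log(f/\pi[f])]$ and $\cE(f,g)=\pi[(f-Pf)g]$. The modified log-Sobolev constant $\rho_0=\rho_0(\pi,P)$ and the $m$-step entropy contraction $\delta(\pi,P^m)$ are the largest numbers such that, for all positive $f$,
\begin{align}
\rho_0\Ent_\pi(f)&\le\cE(f,\log f),\\
\delta(\pi,P^m)\Ent_\pi(f)&\le\Ent_\pi(f)-\Ent_\pi(P^mf).
\end{align}
We abbreviate $\delta=\delta(\pi,P)$. For factorizable pairs these constants belong to the chain
\begin{align}\label{eqn:chain}
\rho\le\alpha\le\delta\le\rho_0\le2\lambda,
\end{align}
where $\rho$ is the log-Sobolev constant, $\alpha$ is the half-step entropy contraction (that of $K$), and $\lambda$ is the spectral gap; see \cite{Mic97,BCPSV21,BT06}. The last inequality holds for all reversible pairs, so $\rho_0\le2$ for PSD pairs.

The main conclusion of \cite{CCGP24} is that each of the four ratios in \eqref{eqn:chain} is unbounded. For three of them, the examples there keep the larger constant of order one while the smaller one tends to zero. We will see that this is impossible for the remaining link $\delta\le\rho_0$.

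\subsection{Continuous time versus $m$ steps}\label{sec:intro:results}

For $x\ge1$ define the truncated iterated logarithms by
\begin{align}
\ell_0(x)=x,\qquad \ell_{k+1}(x)=\max\{1,\log\ell_k(x)\},
\end{align}
and put
\begin{align}
\log^*x=\min\{k\ge1:\ell_k(x)=1\},\qquad S_m(x)=\sum_{k=1}^m\frac1{\ell_k(x)}.
\end{align}
Our bounds involve the parameter
\begin{align}\label{eqn:Lambda}
\Lambda=\max\left\{1,\ \min\left\{\frac1{\rho_0},\ \log\frac1{p_{\min}},\ \log\frac1{\pi_{\min}}\right\}\right\}.
\end{align}

\begin{theorem}[Reverse inequality]\label{thm:main}
There are an absolute constant $c>0$ and, for each $\tau>0$, a constant $C_\tau$ depending only on $\tau$, such that the following hold for every PSD pair $(\pi,P)$ and every $m\ge1$.
\begin{enumerate}[label=(\roman*)]
\item $\rho_0\le\big((1+\tau)\,\ell_m(\Lambda)+C_\tau\big)\,\delta(\pi,P^m)$.
\item $\delta(\pi,P^m)\ge c\min\{1,\rho_0S_m(\Lambda)\}$.
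\item If $m\ge2\log^*\Lambda$, then $\Ent_\pi(P^mf)\le e^{-c\rho_0m}\Ent_\pi(f)$ for all $f\ge0$.
\end{enumerate}
\end{theorem}

Some assumption on $P$ is needed, because a periodic chain has $\delta(\pi,P^m)=0<\rho_0$. To express the optimality of Theorem~\ref{thm:main}, define for $0<r\le1$
\begin{align}
\delta_m^*(r)=\inf\{\delta(\pi,P^m):(\pi,P)\text{ factorizable},\ \rho_0(\pi,P)\ge r\},
\end{align}
where all finite state spaces are allowed.

\begin{theorem}[Worst-case contraction]\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For each fixed $m\ge1$, as $r\to0$,
\begin{align}
\delta_m^*(r)=(1+o(1))\,\frac r{\ell_m(1/r)}.
\end{align}
\item For all $m\ge1$ and $0<r\le1$, with absolute implied constants,
\begin{align}
\delta_m^*(r)=\Theta\left(\min\left\{1,\ \frac r{\ell_m(1/r)}+r\big(m-\log^*(1/r)\big)_+\right\}\right).
\end{align}
\item For each $m$, Theorem~\ref{thm:main}(i) becomes false if $1+\tau$ is replaced by a number smaller than $1$. This remains so if $\Lambda$ is replaced by $\log(1/p_{\min})$ or by $\log(1/\pi_{\min})$.
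\end{enumerate}
\end{theorem}

Thus $\rho_0/\delta(\pi,P^m)$ is unbounded for every $m$, which extends the separation of \cite{CCGP24} from one step to any number of steps. Part (ii) also shows that the waiting time in Theorem~\ref{thm:main}(iii) has the right order. Indeed, if $m=\log^*(1/r)-q$, then $\delta_m^*(r)/r$ is at most a constant divided by a tower of exponentials of height $q-1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Parameter & Earlier bound on $\rho_0/\delta$ & Optimal bound (this paper)\\ \hline
$\rho_0$ & none known to us & $(1+o(1))\log(1/\rho_0)$\\ \hline
$p_{\min}$ & $15\log(1/p_{\min})$ \cite{STY23,SY25} & $(1+o(1))\log\log(1/p_{\min})$\\ \hline
$\pi_{\min}$ & $4+2\log(1/\pi_{\min})$ \cite{DSC96} & $(1+o(1))\log\log(1/\pi_{\min})$\\ \hline
\end{tabular}
\caption{Upper bounds on $\rho_0/\delta$ for factorizable pairs as the parameter tends to zero. The earlier bounds combine \eqref{eqn:chain} with a lower bound on $\rho$. With $m$ steps in place of one, the last column acquires $m-1$ further logarithms.}
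\label{tab:bounds}
\end{table}

\section{Entropy loss in one step}\label{sec:loss}

Let $\phi(u)=u\log u-u+1$. For $f\ge0$ and $g>0$, put
\begin{align}
D(f\|g)=\pi[g\,\phi(f/g)],\qquad H(f,g)=\|\sqrt f-\sqrt g\|.
\end{align}
If $\pi[f]=\pi[g]$, then $D(f\|g)=\pi[f\log(f/g)]$. The entropy lost in one step is
\begin{align}
\Phi(f)=\Ent_\pi(f)-\Ent_\pi(Pf).
\end{align}
For positive $f$, the invariance of $\pi$ gives
\begin{align}\label{eqn:Phi}
\Phi(f)=\sum_{x,y}\pi(x)P(x,y)\,Pf(x)\,\phi\left(\frac{f(y)}{Pf(x)}\right).
\end{align}
The map $(a,b)\mapsto b\phi(a/b)$ is jointly convex and homogeneous of degree one. Hence $\Phi$ is non-negative, homogeneous and subadditive, and by continuity this extends to $f\ge0$. The functional $\Ent_\pi$ has the same three properties.

\subsection{Comparison with the Hellinger distance}

The first lemma is a form of the standard comparison between relative entropy and Hellinger distance for bounded likelihood ratios (see, e.g., \cite{BM98}).

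\begin{lemma}[Pointwise comparison]\label{lem:phi}
For $u\ge0$ we have $(\sqrt u-1)^2\le\phi(u)\le(2+\log_+u)(\sqrt u-1)^2$.
\end{lemma}
\begin{proof}
Write $u=s^2$. The identity $\phi(s^2)=(s-1)^2+2s\phi(s)$ gives the lower bound. For $0<s\le1$ we have $\phi''\le1/s$ on $[s,1]$, so $2s\phi(s)\le(s-1)^2$. For $s\ge1$, the inequality $2\log s\le s-1/s$ gives
\[
\phi(s^2)-(2+2\log s)(s-1)^2=2(2s-1)\log s-(s-1)(3s-1)\le-\frac{(s-1)^3}s\le0.\qedhere
\]
\end{proof}

\begin{lemma}[One-step estimates]\label{lem:step}
Let $(\pi,P)$ be PSD and $f>0$.
\begin{enumerate}[label=(\roman*)]
\item $\|(\sqrt{Pf}-\sqrt f)_+\|^2\le\Phi(f)$ and $H^2(f,Pf)\le2\Phi(f)$.
\item If $Q\ge1$ and $Pf(y)\le Q\,P^2f(x)$ whenever $P(x,y)>0$, then $\Phi(Pf)\le12(2+\log Q)\Phi(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define
\begin{align*}
U(f)&=\sum_{x,y}\pi(x)P(x,y)\big(\sqrt{f(y)}-\sqrt{Pf(x)}\big)^2=2\pi\big[\sqrt{Pf}\,(\sqrt{Pf}-P\sqrt f)\big],\\
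V(f)&=\|\sqrt f\|^2-\|P\sqrt f\|^2=\pi\big[(\sqrt{Pf}+P\sqrt f)(\sqrt{Pf}-P\sqrt f)\big].
\end{align*}
Since $0\le P\sqrt f\le\sqrt{Pf}$, we have $V\le U\le2V$. By \eqref{eqn:Phi} and Lemma~\ref{lem:phi}, $U\le\Phi$. In particular $V\le\Phi$, which is the estimate behind Miclo's inequality $\rho\le\alpha$ \cite{Mic97}.

\textbf{Part (i).} The eigenvalues of $P$ lie in $[0,1]$, so $I-P\le I-P^2$ as quadratic forms. Hence $\cE(\sqrt f,\sqrt f)\le V(f)\le\Phi(f)$. The triangle inequality in $L^2(P(x,\cdot))$ gives
\begin{align*}
\big(\sqrt{Pf(x)}-\sqrt{f(x)}\big)_+^2&\le\sum_yP(x,y)\big(\sqrt{f(y)}-\sqrt{f(x)}\big)_+^2,\\
\big(\sqrt{Pf(x)}-\sqrt{f(x)}\big)^2&\le\sum_yP(x,y)\big(\sqrt{f(y)}-\sqrt{f(x)}\big)^2.
\end{align*}
By reversibility, the right sides have $\pi$-averages $\cE(\sqrt f,\sqrt f)$ and $2\cE(\sqrt f,\sqrt f)$ respectively.

\textbf{Part (ii).} The map $u\mapsto(\|u\|^2-\|Pu\|^2)^{1/2}$ is a seminorm bounded by $\|u\|$. By part (i),
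\[
V(Pf)^{1/2}\le V(f)^{1/2}+H(f,Pf)\le(1+\sqrt2)\,\Phi(f)^{1/2},
\]
so $V(Pf)\le6\Phi(f)$. Applying \eqref{eqn:Phi} and Lemma~\ref{lem:phi} to $Pf$ gives
\[
\Phi(Pf)\le(2+\log Q)U(Pf)\le2(2+\log Q)V(Pf)\le12(2+\log Q)\Phi(f).\qedhere
\]
\end{proof}

\subsection{Stability of entropy under small perturbations}

Let $\omega(s)=s(21+4\log(1/s))$. This function is increasing on $(0,1]$ and tends to $0$ as $s\to0$.

\begin{lemma}[Small perturbations]\label{lem:perturb}
Let $f$ and $h>0$ be densities with $\Ent_\pi(h)\le\Ent_\pi(f)$, and let $0<s\le\frac12$. Then
\[
\Ent_\pi\big((1-s)f+sh\big)\ge(1-\omega(s))\Ent_\pi(f).
\]
\end{lemma}
\begin{proof}
With $g=(1-s)f+sh$ we have the identity
\[
\Ent_\pi(g)=(1-s)\Ent_\pi(f)+s\Ent_\pi(h)-(1-s)D(f\|g)-sD(h\|g).
\]
Since $f/g\le2$ and $h/g\le1/s$, Lemma~\ref{lem:phi} and the convexity of $H^2$ give
\[
D(f\|g)\le3s\,H^2(f,h),\qquad D(h\|g)\le(2+\log(1/s))\,H^2(f,h).
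\]
By Lemma~\ref{lem:phi} again, $H^2(f,h)\le2H^2(f,1)+2H^2(h,1)\le4\Ent_\pi(f)$. Substituting, and discarding the term $s\Ent_\pi(h)$, proves the claim.
\end{proof}

\section{Comparison between constants}\label{sec:comparison}

For $g>0$, adding and subtracting $\pi[Pg\log Pg]$ gives
\begin{align}\label{eqn:identity}
\cE(g,\log g)=\Phi(g)+D(Pg\|g).
\end{align}
Dropping the last term yields $\delta\le\rho_0$. To go the other way we must bound this term, which can be far larger than $\Phi(g)$ when $Pg/g$ is large. We therefore replace a given $f$ by a mixture of its iterates.

\subsection{Mixtures of iterates}

The next lemma bounds the Dirichlet form of such a mixture. Its useful feature is that the logarithmic cost of the $k$-th ratio of weights is multiplied by $w_k$. Small weights can therefore be followed by much smaller ones at no extra cost.

\begin{lemma}[Mixture bound]\label{lem:mixture}
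Let $(\pi,P)$ be PSD, $f>0$ and $f_k=P^kf$. Let $w_0\ge w_1\ge\cdots>0$ be summable, and put $g=\sum_{k\ge0}w_kf_k$. For $0<\beta<1$ and $\gamma=(1-\sqrt\beta)^{-2}$,
\begin{align}\label{eqn:mixture}
\cE(g,\log g)\le\sum_{k\ge0}w_k\left(5+2\log\frac2\beta+\gamma\log\frac{w_k}{w_{k+1}}\right)\Phi(f_k).
\end{align}
\end{lemma}
\begin{proof}
For $a,b>0$ let $\psi(a,b)=a\log_+(a/b)=\max\{0,a\log(a/b)\}$. This function is jointly convex and homogeneous, hence subadditive, and it is non-increasing in $b$.

We have $\log_+u\le\log(2/\beta)+\log_+(\beta u/2)$, and $(\sqrt u-1)^2\le u$ for $u\ge1$. So Lemma~\ref{lem:phi} implies
\[
b\,\phi(a/b)\le\left(2+\log\frac2\beta\right)(\sqrt a-\sqrt b)^2+\psi(a,2b/\beta).
\]
Take $a=Pg$ and $b=g$. By \eqref{eqn:identity} and Lemma~\ref{lem:step}(i),
\begin{align}\label{eqn:mixture-1}
\cE(g,\log g)\le\left(5+2\log\frac2\beta\right)\Phi(g)+\pi[\psi(Pg,2g/\beta)].
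\end{align}
Subadditivity gives $\Phi(g)\le\sum_kw_k\Phi(f_k)$.

For the last term of \eqref{eqn:mixture-1}, note that $Pg=\sum_kw_kf_{k+1}$ and $2g\ge\sum_k(w_kf_k+w_{k+1}f_{k+1})$. Hence, pointwise,
\[
\psi(Pg,2g/\beta)\le\sum_{k\ge0}w_kf_{k+1}\log_+\frac{\beta w_kf_{k+1}}{w_kf_k+w_{k+1}f_{k+1}}.
\]
The $k$-th logarithm is at most $\log(w_k/w_{k+1})$, and it vanishes unless $f_k<\beta f_{k+1}$. Where $f_k<\beta f_{k+1}$, we have $f_{k+1}\le\gamma(\sqrt{f_{k+1}}-\sqrt{f_k})_+^2$. By Lemma~\ref{lem:step}(i),
\[
\pi[\psi(Pg,2g/\beta)]\le\gamma\sum_{k\ge0}w_k\log\frac{w_k}{w_{k+1}}\,\Phi(f_k).\qedhere
\]
\end{proof}

\subsection{A delayed entropy inequality}

Optimizing the weights gives the following inequality, from which all parts of Theorem~\ref{thm:main} follow.

\begin{proposition}[Delayed entropy inequality]\label{prop:delayed}
For each $\tau>0$ there is a constant $C_\tau>0$ such that, for every PSD pair, every $n\ge1$ and every $f\ge0$,
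\begin{align}\label{eqn:delayed}
\rho_0\Ent_\pi(f)\le\big((1+\tau)\,\ell_n(\Lambda)+C_\tau\big)\sum_{k=0}^{n-1}2^{-k}\,\Phi(P^kf).
\end{align}
\end{proposition}
\begin{proof}
Write $\ell_k=\ell_k(\Lambda)$. This sequence is non-increasing, and $\log\ell_{k-1}\le\ell_k$. For $0<\beta\le\frac12$ set
\[
\gamma=(1-\sqrt\beta)^{-2},\qquad A_\beta=5+2\log\frac2\beta+3\gamma\log\frac1\beta,\qquad B_\beta=12\left(3+\log\frac1\beta\right).
\]
We take $\beta$ small enough that
\begin{align}\label{eqn:beta}
\beta(A_\beta+2\gamma)\le1,\qquad\beta B_\beta\le1,\qquad\omega(\beta)+\beta<1.
\end{align}
By homogeneity we may assume that $f$ is a density. Put $f_0=(1-\beta)f+\beta$ and $f_k=P^kf_0$, so that $\beta\le f_k\le1/\pi_{\min}$. Lemma~\ref{lem:perturb} with $h=1$, and the subadditivity of $\Phi$, give
\begin{align}\label{eqn:f0}
\Ent_\pi(f_0)\ge(1-\omega(\beta))\Ent_\pi(f),\qquad\Phi(f_k)\le\Phi(P^kf).
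\end{align}

\textbf{Choice of weights.} Let $\epsilon=\beta^2/(\Lambda\ell_1)$ and
\[
w_k=\beta^k\frac{\ell_n}{\ell_{n-k}}\quad(0\le k\le n-1),\qquad w_{k+1}=\epsilon w_k\quad(k\ge n-1).
\]
Then $w_0=1$ and $w_{k+1}\le\beta w_k$, so $W=\sum_kw_k$ satisfies $1<W\le1/(1-\beta)$. Put $g=\sum_kw_kf_k$. We can write $g/W=(1-s)f_0+sh$, where $s=1-1/W\le\beta$ and $h$ is a convex combination of $f_1,f_2,\ldots$. By convexity and $\Phi\ge0$, we have $\Ent_\pi(h)\le\Ent_\pi(f_0)$. Lemma~\ref{lem:perturb} then gives $\Ent_\pi(g)\ge(1-\omega(\beta))\Ent_\pi(f_0)$. Applying the MLSI to $g$, and then Lemma~\ref{lem:mixture}, we obtain
\begin{align}\label{eqn:apply}
(1-\omega(\beta))\,\rho_0\Ent_\pi(f_0)\le\sum_{k\ge0}a_k\Phi(f_k),
\end{align}
where $a_k$ is the coefficient of $\Phi(f_k)$ in \eqref{eqn:mixture}.

\textbf{The first $n$ terms.} For $k\le n-2$ we have $\log(w_k/w_{k+1})\le\log(1/\beta)+\ell_{n-k}$. For $k\ge n-1$, the inequality $\log\ell_1\le\beta\ell_1+\log(1/\beta)$ gives
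\begin{align}\label{eqn:last-ratio}
\log\frac{w_k}{w_{k+1}}=2\log\frac1\beta+\log\Lambda+\log\ell_1\le3\log\frac1\beta+(1+\beta)\ell_1.
\end{align}
Therefore, for $0\le k\le n-1$,
\begin{align}\label{eqn:head}
a_k\le\beta^k\frac{\ell_n}{\ell_{n-k}}\big(A_\beta+\gamma(1+\beta)\ell_{n-k}\big)\le\beta^k\big(A_\beta+\gamma(1+\beta)\ell_n\big).
\end{align}

\textbf{The remaining terms.} By \eqref{eqn:last-ratio} and \eqref{eqn:beta}, for $i\ge0$,
\[
a_{n+i}\le\beta^{n-1}\epsilon^{i+1}(A_\beta+2\gamma)\ell_1\le\frac{\beta^n\epsilon^i}\Lambda.
\]
Let $R=\sum_{k\ge n}a_k\Phi(f_k)$. By \eqref{eqn:Lambda}, at least one of the following cases applies.

\textbf{Case 1: $\Lambda\ge1/\rho_0$.} The sum $\sum_k\Phi(f_k)$ telescopes and is at most $\Ent_\pi(f_0)$. Hence $R\le\beta\rho_0\Ent_\pi(f_0)$.

\textbf{Case 2: $\Lambda\ge\log(1/p_{\min})$ or $\Lambda\ge\log(1/\pi_{\min})$.} If $P(x,y)>0$, the ratio $f_k(y)/Pf_k(x)$ is at most $1/p_{\min}$, and also at most $1/(\beta\pi_{\min})$. It is therefore at most $e^\Lambda/\beta$. Lemma~\ref{lem:step}(ii) gives $\Phi(f_{k+1})\le B_\beta\Lambda\,\Phi(f_k)$ for all $k$. Since $\epsilon B_\beta\Lambda\le\beta\le\frac12$,
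\[
R\le\frac{\beta^n}\Lambda\sum_{i\ge0}\epsilon^i(B_\beta\Lambda)^{i+1}\Phi(f_{n-1})\le2\beta^{n-1}\Phi(f_{n-1}).
\]

In either case, \eqref{eqn:f0}, \eqref{eqn:apply} and \eqref{eqn:head} yield
\[
(1-\omega(\beta)-\beta)(1-\omega(\beta))\,\rho_0\Ent_\pi(f)\le\big(\gamma(1+\beta)\ell_n+A_\beta+2\big)\sum_{k=0}^{n-1}\beta^k\Phi(P^kf).
\]
As $\beta\to0$, both $\gamma(1+\beta)$ and the prefactor on the left tend to $1$. Choosing $\beta$ in terms of $\tau$ proves \eqref{eqn:delayed}.
\end{proof}

\subsection{Modified log-Sobolev constant versus $m$-step contraction}

We record some elementary properties of the iterated logarithms. Note that $\ell_k(x)$ is non-decreasing in $x$, so $S_m(x)$ is non-increasing in $x$.

\begin{lemma}[Iterated logarithms]\label{lem:logs}
For $x,A\ge1$ and $k,m\ge1$, we have $\log^*x\le x$ and $\ell_k(Ax^2)\le2A\,\ell_k(x)$. Moreover,
\begin{align}\label{eqn:S}
\frac1{\ell_m(x)}+(m-\log^*x)_+\le S_m(x)\le\frac3{\ell_m(x)}+(m-\log^*x)_+.
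\end{align}
\end{lemma}
\begin{proof}
We have $\log^*x=1$ for $x\le e$, and $\log^*x=1+\log^*(\log x)$ for $x>e$. The first claim follows by induction, using $1+\log x\le x$. The second follows by induction on $k$ from $\ell_1(x^2)\le2\ell_1(x)$ and $\ell_1(Ax)\le\log A+\ell_1(x)\le A\ell_1(x)$.

Let $N=\log^*x$. For $1\le k<N$ we have $\ell_{k-1}(x)=e^{\ell_k(x)}\ge2\ell_k(x)$. So $S_m(x)\le2/\ell_m(x)$ when $m<N$. When $m\ge N$, we have $S_m(x)=S_{N-1}(x)+1+(m-N)$ with $0\le S_{N-1}(x)\le2$. This gives \eqref{eqn:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part (i).} Take $n=m$ in \eqref{eqn:delayed}. The sum there is at most $\Ent_\pi(f)-\Ent_\pi(P^mf)$.

\textbf{Part (ii).} Apply \eqref{eqn:delayed} with $\tau=1$ to the function $P^if$, with $n=m-i$. For an absolute constant $C\ge1$ and $0\le i<m$, this gives
\[
\frac{\rho_0}{\ell_{m-i}(\Lambda)}\Ent_\pi(P^mf)\le\frac{\rho_0}{\ell_{m-i}(\Lambda)}\Ent_\pi(P^if)\le C\sum_{k=i}^{m-1}2^{-(k-i)}\Phi(P^kf).
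\]
Summing over $i$, we get $\rho_0S_m(\Lambda)\Ent_\pi(P^mf)\le2C(\Ent_\pi(f)-\Ent_\pi(P^mf))$. With $c'=1/(2C)$, this reads
\begin{align}\label{eqn:contraction}
\Ent_\pi(P^mf)\le\frac{\Ent_\pi(f)}{1+c'\rho_0S_m(\Lambda)}.
\end{align}
Part (ii) follows because $x/(1+x)\ge\frac12\min\{1,x\}$.

\textbf{Part (iii).} Let $N=\log^*\Lambda$. Then $S_{2N}(\Lambda)\ge N$ and $\rho_0N\le\rho_0\Lambda\le\max\{\rho_0,1\}\le2$. Since $\log(1+x)\ge x/3$ on $[0,2]$, inequality \eqref{eqn:contraction} shows that any $2N$ consecutive steps multiply the entropy by at most $e^{-c'\rho_0N/3}$. If $m\ge2N$, the first $m$ steps contain $\lfloor m/(2N)\rfloor\ge m/(4N)$ disjoint such blocks, and the other steps do not increase entropy. So (iii) holds with $c=c'/12$.
\end{proof}

\subsection{Other consequences}

\begin{example}[Random transpositions]
The lazy random transposition walk on $n$ letters has $\rho_0=\Theta(1/n)$ \cite{GQ03} and $p_{\min}=\Theta(n^{-2})$. For the half-step that selects an incident edge of the Cayley graph, $\alpha=O(1/(n\log n))$ \cite[Section 3.6]{CCGP24}. Here $\Lambda=O(\log n)$, so Theorem~\ref{thm:main} gives $\delta=\Omega(1/(n\log\log n))$. It also gives entropy decay at rate $\Omega(1/n)$ per step after $O(\log^*n)$ steps. No property of the walk beyond $\rho_0$ and $p_{\min}$ is used.
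\end{example}

Theorem~\ref{thm:main} extends to lazy chains that are not reversible, with $2+\tau$ in place of $1+\tau$ in part (i). In that setting $P$ is to be read as the time reversal of the chain, which is the kernel acting on densities. Reversibility and positive semidefiniteness entered the proof only through Lemma~\ref{lem:step}(i) and the bound $\rho_0\le2$. For a lazy kernel, the latter still follows by linearizing the MLSI, and the terms $y=x$ in $U(f)\le\Phi(f)$ give $H^2(f,Pf)\le2\Phi(f)$ directly. The only change is that $\gamma$ doubles in Lemma~\ref{lem:mixture}.

\subsection{Relation to previous works}

Tikhomirov and Youssef \cite{TY24} introduced the idea of regularizing a test function before applying the MLSI. Salez, Tikhomirov and Youssef \cite{STY23} used it to prove $\rho_0=O(\rho\log(1/p_{\min}))$, and Salez and Youssef \cite{SY25} gave a shorter proof with the constant $15$. Our argument follows the same broad plan of regularizing and then comparing entropy production with a Hellinger quantity. The regularization differs: theirs controls the ratio of values across every edge, while ours averages along the trajectory of the chain and needs no sparsity assumption. Their logarithm is optimal for $\rho$, so the bounds in the last column of Table~\ref{tab:bounds} cannot be reached through $\rho\le\delta$.

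Discrete-time entropy contraction has also been derived from other hypotheses: from Wasserstein contraction with non-negative sectional curvature by Caputo, M\"unch and Salez \cite{CMS24}, and from one-step hypercontractivity by Salez \cite{Sal26}. Neither hypothesis follows from an MLSI with comparable constants.

The chains in the next section end in one very heavy state. This device comes from \cite{Mun23} and from the birth-death example in \cite[Section 3.2]{CCGP24}, where it separates $\delta(\pi,P^m)$ from $\delta(\pi,P^{m+1})$. What we add is a choice of the other weights, together with a sharp lower bound on $\rho_0$ for every length.

\section{Extremal chains}\label{sec:extremal}

\subsection{Birth-death chains with a heavy endpoint}

Consider a reversible birth-death chain on $\{0,\ldots,m+1\}$ with stationary distribution $\pi=\mu/Z$, where $Z=\sum_k\mu(k)$. Define
\[
c_k=\mu(k)P(k,k+1),\qquad\mu_\circ=\sum_{k=0}^m\mu(k),\qquad\Ent_\mu(f)=Z\Ent_\pi(f),
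\]
and
\[
\cI(f)=Z\,\cE(f,\log f)=\sum_{k=0}^mc_k\big(f(k)-f(k+1)\big)\log\frac{f(k)}{f(k+1)}.
\]
Then $1/\rho_0$ is the smallest constant $C$ such that $\Ent_\mu(f)\le C\,\cI(f)$ for all positive $f$ with $f(m+1)=1$. From $4(\sqrt a-\sqrt b)^2\le(a-b)\log(a/b)$ we get
\begin{align}\label{eqn:sqrt}
\sum_{k=0}^mc_k\big(\sqrt{f(k)}-\sqrt{f(k+1)}\big)^2\le\frac14\,\cI(f).
\end{align}
By the Cauchy--Schwarz inequality, every such $f$ satisfies
\begin{align}\label{eqn:CS}
\big(\sqrt{f(k)}-1\big)^2\le\frac{\cI(f)}4\sum_{i=k}^m\frac1{c_i}.
\end{align}

\begin{lemma}[Bounds for birth-death chains]\label{lem:bd}
Let $f>0$ satisfy $f(m+1)=1$.
\begin{enumerate}[label=(\roman*)]
\item $\delta(\pi,P^m)\le\log(\mu_\circ/\mu(0))\big/\log(1/\pi(0))$.
\item For every $A\ge1$,
\[
\Ent_\mu(f)\le(2+\log A)\sum_{k=0}^m\mu(k)\big(\sqrt{f(k)}-1\big)^2+\log\frac1{\pi_{\min}}\sum_{k=0}^m\mu(k)\big(f(k)-A\big)_+.
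\]
\item Let $0\le j\le m$, let $1=\theta_j>\cdots>\theta_{m+1}>0$, and put $a=\max_{j\le k\le m}f(k)$. If $a\theta_{m+1}>1$, then
\[
\cI(f)\ge a\min_{j\le k\le m}c_k(\theta_k-\theta_{k+1})\log\frac{\theta_k}{\theta_{k+1}}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The point mass at $0$ has relative entropy $\log(Z/\mu(0))$. After $m$ steps it is supported on $\{0,\ldots,m\}$, so its relative entropy is at least $\log(Z/\mu_\circ)$.

(ii) Write $f=u+v$ with $u=\min\{f,A\}$ and $v=(f-A)_+$, and use the subadditivity of entropy. We have $\Ent_\pi(u)\le\pi[\phi(u)]\le(2+\log A)\,\pi[(\sqrt f-1)^2]$ by Lemma~\ref{lem:phi}. Also $\Ent_\pi(v)\le\pi[v]\log(1/\pi_{\min})$, because $v\le\pi[v]/\pi_{\min}$.

(iii) The set of $k\in\{j,\ldots,m+1\}$ with $f(k)\ge a\theta_k$ contains an index where $f$ equals $a$, and does not contain $m+1$. Its largest element $k$ satisfies $f(k)\ge a\theta_k>a\theta_{k+1}>f(k+1)$. Keep only the $k$-th term of $\cI(f)$.
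\end{proof}

\subsection{A fixed number of steps}

The first example gives the leading constant. It is designed so that the entropy loss of the point mass at $0$ is nearly equal to the conductance of the first edge.

\begin{example}[A factorizable birth-death chain]\label{ex:fixed}
Fix $m\ge1$ and $0<p<\frac12$. Let $t$ be large and put $T=t\log^2t$. Take $\cX=\{0,\ldots,m+1\}$ and $\cY=\{0,\ldots,m\}$. Define weights $\xi(x,y)$, vanishing unless $x\in\{y,y+1\}$, by
\[
\big(\xi(y,y),\,\xi(y+1,y)\big)=
\begin{cases}
(1,\,p),&y=0,\\
(p^{y+1},\,p^{y+1}),&1\le y\le m-1,\\
(p^{m+1},\,e^T),&y=m.
\end{cases}
\]
Let $\mu(x)=\sum_y\xi(x,y)$, $K(x,y)=\xi(x,y)/\mu(x)$ and $P=KK_\pi^*$. Then $P$ is a birth-death chain with
\[
c_k=\frac{\xi(k,k)\,\xi(k+1,k)}{\xi(k,k)+\xi(k+1,k)}.
\]
In particular, $c_0=p/(1+p)$ and $c_k\ge p^{k+1}/2$ for $1\le k\le m$. Also $\mu(0)=1$ and $\mu_\circ=1+(1+p)\sum_{k=1}^mp^k$. Hence
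\begin{align}\label{eqn:kappa}
\kappa_p:=\frac{c_0}{\mu_\circ\log\mu_\circ}\longrightarrow1\qquad\text{as }p\to0.
\end{align}
For fixed $m$ and $p$, both $\log(1/\pi_{\min})$ and $\log(1/p_{\min})$ equal $T+O(1)$ as $t\to\infty$.
\end{example}

\begin{proposition}[A factorizable birth-death chain]\label{prop:fixed}
In Example~\ref{ex:fixed}, for fixed $m$ and $p$ and as $t\to\infty$,
\[
\delta(\pi,P^m)\le\frac{\log\mu_\circ}T,\qquad\rho_0\ge(1-o(1))\frac{c_0\,\ell_m(t)}{\mu_\circ T}.
\]
In particular, $\rho_0/\delta(\pi,P^m)\ge(\kappa_p-o(1))\,\ell_m(t)$.
\end{proposition}
\begin{proof}
\textbf{Upper bound on $\delta(\pi,P^m)$.} Apply Lemma~\ref{lem:bd}(i), using $\pi(0)\le e^{-T}$.

\textbf{Lower bound on $\rho_0$.} Write $\ell_k=\ell_k(t)$, and let $f>0$ with $f(m+1)=1$. All error terms below may depend on $m$ and $p$, but not on $f$. Set
\[
\theta_0=1,\qquad\theta_k=\frac2{p^{m+1}}\cdot\frac{\ell_m}{\ell_{m-k}}\quad(1\le k\le m),\qquad\theta_{m+1}=e^{-t}.
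\]
For $0\le k\le m$ we have $\theta_{k+1}/\theta_k\to0$ and $\log(\theta_k/\theta_{k+1})=(1+o(1))\ell_{m-k}$. Therefore
\[
c_k(\theta_k-\theta_{k+1})\log\frac{\theta_k}{\theta_{k+1}}\ge
\begin{cases}
(1-o(1))\,c_0\ell_m,&k=0,\\
(1-o(1))\,\ell_m,&1\le k\le m.
\end{cases}
\]
Let $a=\max_{k\le m}f(k)$. Since $c_0<1$, Lemma~\ref{lem:bd}(iii) with $j=0$ shows that $a\le(1+o(1))\cI(f)/(c_0\ell_m)$ whenever $a>e^t$. Whether or not $a>e^t$, it follows that
\[
\sum_{k=0}^m\mu(k)\big(f(k)-e^t\big)_+\le(1+o(1))\frac{\mu_\circ}{c_0\ell_m}\,\cI(f).
\]
By \eqref{eqn:CS}, $\sum_{k\le m}\mu(k)(\sqrt{f(k)}-1)^2=O(\cI(f))$. Lemma~\ref{lem:bd}(ii) with $A=e^t$ now gives
\[
\Ent_\mu(f)\le\left(O(t)+(1+o(1))\frac{\mu_\circ T}{c_0\ell_m}\right)\cI(f).
\]
The term $O(t)$ is negligible because $T/\ell_m\ge t\log t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i) and (iii)]
If $\rho_0\ge r$, then $\Lambda\le1/r$. So Theorem~\ref{thm:main}(i) gives $\delta_m^*(r)\ge(1-o(1))\,r/\ell_m(1/r)$.

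For the converse, fix $p$ and $0<\tau<1$. The function $t\mapsto(1-\tau)c_0\ell_m(t)/(\mu_\circ T)$ is continuous, positive and tends to $0$. For small $r$ we can thus choose $t$ at which it equals $r$, with $t\to\infty$ as $r\to0$. Then $\log(1/r)\sim\log t$, and so $\ell_m(1/r)\sim\ell_m(t)$. By Proposition~\ref{prop:fixed}, for small $r$ the chain has $\rho_0\ge r$ and
\[
\delta(\pi,P^m)\le\frac r{(1-\tau)\,\kappa_p\,\ell_m(t)}.
\]
Letting $r\to0$, and then $\tau,p\to0$, proves (i) by \eqref{eqn:kappa}.

For (iii), note that $\ell_m(T+O(1))\sim\ell_m(t)\to\infty$. The ratio in Proposition~\ref{prop:fixed} is therefore at least $(\kappa_p-o(1))\,\ell_m(x)$ for each of $x=\log(1/p_{\min})$, $x=\log(1/\pi_{\min})$ and $x=\Lambda$. Now take $p$ small.
\end{proof}

This example is not lazy, and we do not determine the best leading constant within the smaller class of lazy chains. The next example shows that the order of magnitude is the same there.

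\subsection{An arbitrary number of steps}

We now let $m$ grow with $t$ and keep all constants absolute.

\begin{example}[A lazy birth-death chain]\label{ex:uniform}
Let $t\ge e^5$ and $1\le m\le t^2$, and write $\ell_k=\ell_k(t)$. Let $n$ be the largest integer in $\{1,\ldots,m\}$ with $\ell_n\ge5$. Put $j=m-n$ and $T=t^2\ell_n$. Define
\[
\mu(k)=2^{-|k-j|}\quad(0\le k\le m),\qquad\mu(m+1)=e^T.
\]
Let $P$ be the birth-death chain with $c_k=\frac14\min\{\mu(k),\mu(k+1)\}$. It is reversible and lazy, hence factorizable.
\end{example}

\begin{proposition}[A lazy birth-death chain]\label{prop:uniform}
There is an absolute constant $C\ge1$ such that, in Example~\ref{ex:uniform},
\[
\delta(\pi,P^m)\le\frac{2S_m(t)}{t^2},\qquad\rho_0\ge\frac1{Ct^2}.
\]
\end{proposition}
\begin{proof}
We start with some facts about the parameters. For $1\le i\le n$ we have $\ell_i\ge5$, and so $\ell_{i-1}=e^{\ell_i}\ge2\ell_i$. In particular $2^n\le t$. If $j>0$, then $\ell_{n+1}<5$ and so $\ell_n<e^5$. Finally, $\mu_\circ\le3$ and $\log(1/\pi_{\min})\le T+(m+1)\log2\le3T$.

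\textbf{Upper bound on $\delta(\pi,P^m)$.} By Lemma~\ref{lem:bd}(i),
\[
\delta(\pi,P^m)\le\frac{\log(3\cdot2^j)}T\le\frac{2(j+1)}{t^2\ell_n}\le\frac2{t^2}\sum_{k=n}^m\frac1{\ell_k}\le\frac{2S_m(t)}{t^2}.
\]

\textbf{Lower bound on $\rho_0$.} Let $f>0$ with $f(m+1)=1$. Write $\cI=\cI(f)$ and $a=\max_{j\le k\le m}f(k)$. We treat the states on the two sides of $j$ separately.

\emph{States $k\ge j$.} For $0\le i\le n$ we have $c_{j+i}\ge2^{-i-3}$. By \eqref{eqn:CS},
\begin{align}\label{eqn:right-small}
\big(\sqrt{f(k)}-1\big)^2\le2^{n+2}\,\cI\le4t\,\cI\qquad(j\le k\le m).
\end{align}
Next set
\[
\theta_{j+i}=2^i\frac{\ell_n}{\ell_{n-i}}\quad(0\le i\le n),\qquad\theta_{m+1}=e^{-t/2}\theta_m.
\]
For $i<n$, the ratio $\theta_{j+i}/\theta_{j+i+1}$ equals $e^x/(2x)$ with $x=\ell_{n-i}\ge5$, and $e^x/(2x)\ge e^{x/2}$ in this range. For $i=n$, the ratio equals $e^{\ell_0/2}$. So in all cases it is at least $e^{\ell_{n-i}/2}\ge2$, and
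\[
c_{j+i}(\theta_{j+i}-\theta_{j+i+1})\log\frac{\theta_{j+i}}{\theta_{j+i+1}}\ge2^{-i-3}\cdot\frac{\theta_{j+i}}2\cdot\frac{\ell_{n-i}}2=\frac{\ell_n}{32}.
\]
Moreover $\theta_{m+1}\ge e^{-t/2}/t\ge e^{-t}$. By Lemma~\ref{lem:bd}(iii),
\begin{align}\label{eqn:right-large}
(a-e^t)_+\le\frac{32\,\cI}{\ell_n}.
\end{align}

\emph{States $k<j$.} Let $X=\sum_{k<j}\mu(k)(\sqrt{f(k)}-\sqrt{f(j)})^2$, which is zero if $j=0$. For $1\le i\le j$ put $d_i=\sqrt{f(j-i)}-\sqrt{f(j-i+1)}$, and note that $c_{j-i}=2^{-i-2}$. The Cauchy--Schwarz inequality gives the weighted Hardy inequality
\begin{align*}
X=\sum_{q=1}^j2^{-q}\Big(\sum_{i=1}^qd_i\Big)^2
&\le\sum_{q=1}^j2^{-q}\Big(\sum_{i=1}^q2^{i/2}\Big)\Big(\sum_{i=1}^q2^{-i/2}d_i^2\Big)\\
&\le(1-2^{-1/2})^{-2}\sum_{i=1}^j2^{-i}d_i^2\le12\,\cI,
\end{align*}
where the last step uses \eqref{eqn:sqrt}. Since $\ell_n<e^5$ whenever $j>0$, we conclude that
\begin{align}\label{eqn:left}
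X\le\frac{12e^5\,\cI}{\ell_n}.
\end{align}

\emph{Combining the estimates.} For $k<j$ we have
\begin{align*}
\big(\sqrt{f(k)}-1\big)^2&\le2\big(\sqrt{f(k)}-\sqrt{f(j)}\big)^2+2\big(\sqrt{f(j)}-1\big)^2,\\
\big(f(k)-2e^t\big)_+&\le2\big(\sqrt{f(k)}-\sqrt{f(j)}\big)^2+2(a-e^t)_+.
\end{align*}
For $j\le k\le m$ we have $(f(k)-2e^t)_+\le(a-e^t)_+$. Using \eqref{eqn:right-small}, \eqref{eqn:right-large}, \eqref{eqn:left} and $\mu_\circ\le3$, we obtain
\begin{align*}
\sum_{k=0}^m\mu(k)\big(\sqrt{f(k)}-1\big)^2&\le2X+24t\,\cI=O(t)\,\cI,\\
\sum_{k=0}^m\mu(k)\big(f(k)-2e^t\big)_+&\le2X+6(a-e^t)_+=O(1/\ell_n)\,\cI.
\end{align*}
Lemma~\ref{lem:bd}(ii) with $A=2e^t$ now gives $\Ent_\mu(f)\le O(t^2+T/\ell_n)\,\cI=O(t^2)\,\cI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
By \eqref{eqn:S}, it suffices to show that $\delta_m^*(r)=\Theta(\min\{1,rS_m(1/r)\})$. The lower bound is Theorem~\ref{thm:main}(ii), because $\rho_0\ge r$ implies $S_m(\Lambda)\ge S_m(1/r)$.

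For the upper bound, the lazy two-state chain with all entries equal to $\frac12$ has $\rho_0\ge\delta=1$. Hence $\delta_m^*(r)\le1$, and it remains to prove $\delta_m^*(r)=O(rS_m(1/r))$. Let $C$ be as in Proposition~\ref{prop:uniform}, and put $t=(Cr)^{-1/2}$.

If $t<e^5$, then $r$ is bounded below by an absolute constant. So is $rS_m(1/r)\ge r/\ell_1(1/r)$, and there is nothing more to prove.

Assume $t\ge e^5$. Since $1/r=Ct^2$, Lemma~\ref{lem:logs} gives $S_m(t)\le2CS_m(1/r)$, that is,
\[
\frac{S_m(t)}{t^2}\le2C^2\,rS_m(1/r).
\]
If $m>t^2$, then $S_m(t)\ge m-\log^*t\ge t^2/2$, and again $rS_m(1/r)$ is bounded below by an absolute constant. If $m\le t^2$, the chain of Example~\ref{ex:uniform} has $\rho_0\ge r$ and $\delta(\pi,P^m)\le4C^2\,rS_m(1/r)$. This completes the proof.
\end{proof}

\end{document}
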